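\documentclass{amsart}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}{Definition}
\newtheorem*{Remark}{Remark}

\title{The $\rho$-Bockstein and the Algebraic Bredon--L\"offler Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the $\rho$-Bockstein computation of $\Ext$ over the real motivic $E(\infty)$ to bound algebraic root invariants. We prove the algebraic Bredon--L\"offler conjecture outside a strip of bounded width along the Adams edge, and we prove it up to an absolute additive constant everywhere.
\end{abstract}

\maketitle

\section{Introduction}
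Lin's theorem identifies the $2$-complete $(-1)$-sphere with the inverse limit of the stunted projective spectra $P_{-k}^\infty$. Mahowald's root invariant $R(\alpha)$ records the cell on which a stable class $\alpha$ first appears. Jones showed that $R$ at least doubles the stem \cite{Jo}, and Mahowald and Ravenel conjectured that it at most triples a positive stem \cite{MR}. Bruner and Greenlees identified this with the Bredon--L\"offler conjecture in $C_2$-equivariant homotopy \cite{BG}.

The same question can be asked over the mod $2$ Steenrod algebra $\A$. There are maps
\[
\eta_k\colon \Ext_\A^{s,t}(\F_2,\F_2)\to \Ext_\A^{s,t}(H^\ast\Sigma P_{-k}^\infty,\F_2),
\]
and their inverse limit is an isomorphism \cite{LDMA}. If $\alpha\neq0$ lies in the stem $n=t-s$, and $k$ is least with $\eta_k(\alpha)\neq 0$, then the algebraic root invariant of $\alpha$ lies in the stem $|R(\alpha)|=n+k-1$.

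\begin{conj}[Algebraic Bredon--L\"offler \cite{BG}]\label{conj}
If $n>0$, then $|R(\alpha)|\leq 3n$.
\end{conj}

Bruner and Greenlees checked this by machine in a range, and Bruner proved a weakened form of it \cite{Br1}. Further computations appear in \cite{Br2,ZZ}. We prove the following.

\begin{thm}\label{thm:main}
There is a constant $C$ such that every non-zero $\alpha\in\Ext_\A^{s,t}(\F_2,\F_2)$ in a stem $n=t-s>0$ satisfies
\[
|R(\alpha)|\leq 3n-\frac{n-2s}{16}+C.
\]
\end{thm}

Adams showed that $n-2s\geq-3$ for every such class. Conjecture~\ref{conj} therefore holds in all but a bounded number of filtrations in each stem, and in those it can fail by at most a constant. Our constant is very large, so we fall short of the full conjecture. We make no claim about its topological form.

The main tool is Hill's $\rho$-Bockstein computation of $\Ext$ over $E(\infty)$ \cite{Hi}, which parallels Hu and Kriz's computation for $BP\R$ \cite{HK}. We use it twice. First, root invariants measure divisibility by $\rho$, and the lengths and positions of Hill's $\rho$-towers limit this divisibility. Second, the same Hopf algebroid reappears near the Adams edge, with $h_0$ in the role of $\rho$, and there it limits divisibility by $h_0$. The second use is what makes the error term a constant. It rests on Miller's localization theorem \cite{Mi} and is close in spirit to Andrews' work at odd primes \cite{An}.

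\section{Background}
\subsection{Modules and the Vanishing Line}
We grade $\A$-modules homologically, so that $\A$ lowers degree, and we write $P=\F_2[\xi_1,\xi_2,\dots]$ for the dual of $\A$. For a sub-Hopf algebra $B$ and a bounded below complex $M$, let $H^{s,t}(B;M)=\Ext_B^{s,t}(\F_2,M)$. We omit $B$ when it is $\A$. A map is \emph{null} if it is zero in the derived category. The canonical truncations of a complex are $\tr_{\leq Q}$ and $\tr_{>Q}$. The doubling functor is $\Phi$; it doubles internal degrees and squares the coefficients of the coaction. Throughout,
\[
D=t-3s=n-2s.
\]

\begin{defn}
A bounded complex $F$ has \emph{depth} $b$ if each $F^i$ is of finite type, is free over $\A(0)$, and vanishes below degree $3i-b$.
\end{defn}

\begin{lem}\label{lem:Adams}
Let $F$ have depth $b$, let $B\supset\A(0)$, and put $a=D+b+2$. If $H^q(M)$ vanishes in degrees at most $a+3q$ for every $q$, then $H^{s,t}(B;M\otimes F)=0$.
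\end{lem}
\begin{proof}
Adams proved that $H^{s,t}(N)=0$ for $t<3s-2$ when $N$ is $\A(0)$-free and vanishes in negative degrees \cite{Ad}. Coinduce from $B$ to $\A$, and filter $F$ by its terms and $M$ by its cohomology.
\end{proof}

We need two examples. The first is the complex $Y=\big((\A/\!/\A(0))_\ast/\F_2\big)[-1]$, which has depth $1$ and sits in a triangle
\[
Y\to\F_2\to(\A/\!/\A(0))_\ast.
\]
For the second, let $z=\xi_1^{2^i}$. Let $C_N(z)$ have the term $\Sigma^{k|z|}\F_2\{1,z\}$ in each cohomological degree $0\leq k<N$, with differential $z\mapsto1$. This is the cone on $h_i^N$, so the kernel of $H^{\ast,\ast}(M)\to H^{\ast,\ast}(M\otimes C_N(z))$ consists of the multiples of $h_i^N$. The complex $C_N(\xi_1)$ has depth $2N-2$. Since $h_i^4=0$ for $i\geq1$, the unit $\F_2$ is a retract of $C_4(\xi_1^{2^i})$ in the derived category for these $i$.

\subsection{The Borel Cobar Complex}
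Let $\widetilde K^q$ be the ring of homogeneous Laurent series in $\tau^{-1}$ with coefficients in $\F_2[y_1,\dots,y_q]\otimes P^{\otimes(q+1)}$, where $|\tau|=|y_i|=1$. The $i$th \emph{slot} consists of $y_i$ and the $i$th copy of $P$. Put $\tau^{(i)}=\tau+y_1+\dots+y_i$.

These rings form a cosimplicial ring. The coface $d^0$ shifts the slots and replaces $\tau$ by $\tau^{(1)}$. The inner cofaces apply the coproduct to a slot, with $y_i$ primitive. The last coface applies the coproduct to the last copy of $P$, and $\A$ acts through that copy.

In slot $i$, define
\begin{equation}\label{eqn:tau}
\tau_0=y_i,\qquad \tau_{k+1}=\tau_k^2+\tau^{(i)}\xi_{k+1}.
\end{equation}
Induction on $k$ gives
\begin{equation}\label{eqn:y}
\tau_k=y_i^{2^k}+\sum_{e=1}^k(\tau^{(i)}\xi_e)^{2^{k-e}},\qquad
\Delta\tau_k=\tau_k\otimes1+\sum_{e\leq k}\xi_{k-e}^{2^e}\otimes\tau_e.
\end{equation}
These are the formulas of the real motivic dual Steenrod algebra at $\rho=1$.

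By a \emph{monomial} we mean an element
\[
\tau^j[\tau_{S_1}|\cdots|\tau_{S_q}]\,\xi^I,
\]
where $\tau_S=\prod_{k\in S}\tau_k$ and $\xi^I$ is a monomial in $P^{\otimes(q+1)}$. In each degree, $\widetilde K^q$ is the product of the lines spanned by the monomials. Indeed, \eqref{eqn:y} is a triangular change of basis, and it is continuous because $\tau_k$ has degree $2^k$ but $\tau$-degree at most $2^{k-1}$.

Let $\#=\sum|S_i|$, and let $J$ be the number of slots with $\{0,1\}\subset S_i$. We give each monomial four weights:
\[
\kappa=j+\sum_i\sum_{k\in S_i}2^k,\qquad c=2j+\#,\qquad c'=2j+2\#,\qquad w=2j+\tfrac23(\kappa+J).
\]
The filtration by $c$ is the $\rho$-Bockstein filtration.

\begin{lem}\label{lem:weights}
The cosimplicial operators and the action of $\A$ do not increase any of the four weights.
\end{lem}
\begin{proof}
Rescale $w$ to $3w/2$. Each weight then has the form $\mu j+\sum f(S_i)$, with data as follows.
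\[
\begin{array}{c|c|c|c}
 &\mu&f(S)&\beta_k\\ \hline
\kappa&1&\sum_{k\in S}2^k&2^k\\
c&2&|S|&1\\
c'&2&2|S|&2\\
3w/2&4&\sum_{k\in S}2^k,\text{ plus $1$ if }\{0,1\}\subset S&\max(2^k,3)
\end{array}
\]
We claim that multiplication by $\tau_k$ in any slot raises weight by at most $\beta_k$. Since $\beta_0\leq\mu$, this implies that multiplication by $\tau^{(i)}$ raises weight by at most $\mu$.

We induct on the slot $i$ and then on the size of $S=S_i$. If $k\notin S$, the claim is clear. If $k\in S$, then
\[
\tau_k\tau_S=\big(\tau_{k+1}+\tau^{(i-1)}\xi_{k+1}+\tau_0\xi_{k+1}\big)\tau_{S-\{k\}},
\]
and in every row of the table
\[
f(S-\{k\})+\max(\beta_{k+1},\mu)\leq f(S)+\beta_k.
\]
This proves the claim.

The claim handles $d^0$, by the binomial expansion of $(\tau+\tau_0)^j$. It also shows that multiplication by $\Delta\tau_k$ raises weight by at most $\beta_k$. This handles the inner cofaces in the first three rows. In the last row it reduces us to $S\subset\{0,1\}$, where we check directly. The only unreduced term is $\xi_1\otimes\tau_0^2$ in $\Delta(\tau_0\tau_1)$, and it has weight $4=f(\{0,1\})$. The remaining operators plainly preserve weights.
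\end{proof}

Let $R=P^{\otimes(\bullet+1)}$ be the cobar resolution of $\F_2$. Setting every $y_i$ to zero and taking the coefficient of $\tau^0$ gives an $\A$-linear retraction
\[
\pi\colon\widetilde K\to R\simeq\F_2.
\]
This is a Borel version of the $\rho$-local comparison of Dugger and Isaksen \cite{DI}. By \eqref{eqn:y}, it kills the monomials with $\kappa<0$. Let $K$ be the quotient of $\widetilde K$ by these.

A \emph{region} is a set of monomials obtained from upper bounds on the four weights by finite unions and intersections. A region $\Omega$ determines a subcomplex $K(\Omega)$. We write $K_\ell=K(c\leq\ell)$, and similarly $\widetilde K_\ell$.

\begin{prop}\label{prop:reduction}
If $\pi$ vanishes on $H^{s,t}(K_{t-k})$, then $\eta_k$ is injective on $\Ext_\A^{s,t}(\F_2,\F_2)$.
\end{prop}
\begin{proof}
The terms of $\widetilde K_\ell$ are injective, so $H^{\ast,\ast}(\widetilde K_\ell)$ is the cohomology of their invariants. Multiply each monomial by $\rho^{\ell-c}$. The invariants then become the cobar complex of the $\tau$-inverted, $\rho$-completed motivic dual Steenrod algebra, which is the Borel $C_2$-equivariant dual Steenrod algebra \cite{HK}. Our degree $t$ is the topological degree minus the motivic weight, and the motivic weight is $t-\ell$.

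Ma identifies this Borel $\Ext$, compatibly with multiplication by $\rho$, with the $\Ext$ of stunted projective spectra \cite[\S3]{Ma}. In our grading his result reads
\[
H^{s,t}(\widetilde K_{t-k})\cong\lim_m\Ext_\A^{s,t}(H^\ast\Sigma P_{-m}^{-k-1},\F_2).
\]
Letting $k\to-\infty$ and applying \cite{LDMA}, we find $H^{s,t}(\widetilde K)\cong\Ext_\A^{s,t}(\F_2,\F_2)$. The groups in the limit are finite, so the long exact sequence shows that the kernel of $\eta_k$ corresponds to the image of $H^{s,t}(\widetilde K_{t-k})$.

Finally, $\pi$ induces a surjection from $H^{s,t}(\widetilde K)$ to a finite group of the same order. It is therefore injective, and the result follows.
\end{proof}

\subsection{Two Comparisons}
Let $E$ be obtained from $K$ by setting every $\xi_e$ to zero. In $E$ we have $\tau_k=y^{2^k}$, and $\kappa$ is the internal degree. This is the Borel cobar complex of $E(\infty)$.

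\begin{lem}\label{lem:comparison}\mbox{}
\begin{enumerate}
\item For every region $\Omega$, the map $K(\Omega)\to E(\Omega)$ is a quasi-isomorphism of complexes of graded vector spaces.
\item Let $B_1$ be dual to $P/(\xi_1)$. Over $B_1$, the complex $K(w\leq\ell)$ is quasi-isomorphic, naturally in $\ell$, to $E(w\leq\ell)$ with trivial action.
\end{enumerate}
\end{lem}
\begin{proof}
Filter by $\kappa$. This filtration is finite in each degree, and the associated graded is the levelwise tensor product $E(\Omega)\otimes R$. The Eilenberg--Zilber theorem gives the first part.

Let $K'$ be obtained from $K$ by setting $\xi_1=0$ in every copy of $P$. The same argument shows that $K'(\Omega)\to E(\Omega)$ is a quasi-isomorphism. Hence the $B_1$-linear map $K(\Omega)\to K'(\Omega)$ is one as well.

The series in $\tau$ and the $y_i$ give a $B_1$-linear section $E\to K'$. It remains to check that this section increases neither $\kappa$ nor $w$. In $K'$ we have $y=\tau_0$ and $y^2=\tau_1$. For $k\geq2$, the difference between $y^{2^k}$ and $\tau_k$ is a sum of terms $(\tau^{(i)}\xi_e)^{2^{k-e}}$ with $e\geq2$. By the proof of Lemma~\ref{lem:weights}, multiplication by such a term raises $\kappa$ by at most $2^{k-e}$. It raises $3w/2$ by at most $4\cdot2^{k-e}\leq2^k$.
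\end{proof}

\section{$\Ext$ over $E(\infty)$}
\subsection{The Bockstein Towers}
We need Hill's computation for three different filtrations, so we recall it in a form that covers all of them. Let $V$ be the completed Koszul complex on the monomials $\tau^jv_{k_1}\cdots v_{k_q}$ with $\kappa=j+\sum2^{k_i}\geq0$. Its differential is linear over the $v_k$, and
\[
d(\tau^j)=\sum_k j_k\,\tau^{j-2^k}v_k,
\]
where $j_k$ is the $k$th digit of the $2$-adic integer $j$. The \emph{index} $\nu$ of a monomial is the least of the $k_i$. We will often use that
\begin{equation}\label{eqn:size}
q2^\nu\leq\kappa-j.
\end{equation}

\begin{thm}[Hill \cite{Hi}; compare \cite{HK}]\label{thm:towers}
Fix $\kappa$, let $\omega\in\{0,1,2\}$, and filter $V$ by $2j+\omega q$. For $q\geq1$, the $q$th cohomology of the part of filtration at most $\ell$ has a basis indexed by the monomials with
\[
2^{\nu+1}\mid j\qquad\text{and}\qquad 0\leq\ell-2j-\omega q<2^{\nu+1}-\omega.
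\]
Increasing $\ell$ preserves a basis element while this inequality holds, and kills it afterwards. In degree $q=0$ there is only the class $1$, which is present when $\kappa=0$ and $\ell\geq0$.
\end{thm}
\begin{proof}
Call a monomial a \emph{target} if $q\geq1$ and $2^{\nu+1}\mid j$. Call every other monomial except $1$ a \emph{source}. Replacing one factor $v_\nu$ by $\tau^{2^\nu}$ is a bijection from targets to sources. The differential of a source is its target plus terms of strictly lower filtration. Hence $1$, the sources, and their differentials form a basis adapted to the filtration. A source exceeds its target in filtration by $2^{\nu+1}-\omega$.
\end{proof}

Define a chain map from the normalization of $E$ onto $V$ as follows. It sends $\tau^j[\tau_{k_1}|\cdots|\tau_{k_q}]$ to $\tau^jv_{k_1}\cdots v_{k_q}$, and it sends all other monomials to zero. On $V$ we put $\#=q$ and $J=0$.

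\begin{lem}\label{lem:Koszul}\mbox{}
\begin{enumerate}
\item If $\Omega$ is defined using only $\kappa$, $c$ and $c'$, then $E(\Omega)\to V(\Omega)$ is a quasi-isomorphism.
\item If $V(w\leq\ell)\to V(w\leq\ell+\lambda)$ is zero on $H^q$ in degree $\kappa$, then so is $E(w\leq\ell)\to E(w\leq\ell+\lambda+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\kappa$ and filter by $j$. This filtration is complete, and its graded pieces lie in the cobar complex of the coalgebra $\F_2[y]$. That coalgebra is a tensor product of exterior coalgebras on the $y^{2^k}$. Its cobar complex is graded by $\#$ and has cohomology $\F_2[v_0,v_1,\dots]$, concentrated where $\#=q$. This proves the first part.

For the second part, write $\F_2[y]=\F_2\{1,y,y^2,y^3\}\otimes\F_2[y^4]$. The cobar differential of the first factor lowers $J$ by exactly one, and $J$ ignores the second factor. By Eilenberg--Zilber, a coboundary with $J\leq b$ is the differential of a cochain with $J\leq b+1$. After subtracting cocycles $[\tau_{k_1}|\cdots|\tau_{k_{q-1}}]$, we may take this cochain in the kernel of the projection to $V$.

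Now let $x$ be a cocycle in the kernel of $E\to V$ with $w\leq\ell$. We can cancel its component of largest $j$ by the differential of a cochain with $w\leq\ell+\frac23$. The other terms of that differential lower $j$ and raise $J$ by at most one, so they again have $w\leq\ell$. Repeating this and summing, we see that $x$ bounds in $E(w\leq\ell+1)$. The second part follows, since the projection to $V$ is onto in each filtration.
\end{proof}

\subsection{Frobenius}
The towers of index zero can be removed at a cost of one power of $\rho$ for each cohomological degree.

\begin{prop}\label{prop:Frobenius}
If $s-m\leq2\ell$ with $\ell$ an integer, then the image under $\pi$ of $H^{s,t}(K_{-m})$ is contained in the image under $\Phi\pi$ of $H^{s,t}(\Phi K_\ell)$.
\end{prop}
\begin{proof}
Consider the quotient of $K_{-m}$ by $K(c\leq-m,\ c'\leq2\ell)$. Its monomials all have $\#>s$. By Lemmata~\ref{lem:comparison} and~\ref{lem:Koszul}, its cohomology lies in degrees greater than $s$. Every class in $H^{s,t}(K_{-m})$ therefore has the same image in $H^{s,t}(K)$ as a class from $K(c'\leq2\ell)$.

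Squaring gives an $\A$-linear chain map $\Phi K\to K$ that commutes with $\pi$. By \eqref{eqn:tau} and the proof of Lemma~\ref{lem:weights}, it takes $\Phi K_\ell$ into $K(c'\leq2\ell)$. On $V$ it is given by $\tau\mapsto\tau^2$ and $v_k\mapsto v_{k+1}$. The cokernel there is spanned by the targets of index zero and their sources. These are paired at equal values of $c'$, so the cokernel is acyclic. Thus $\Phi K_\ell\to K(c'\leq2\ell)$ is a quasi-isomorphism.
\end{proof}

\subsection{Gaps}
Let $T\leq\infty$. Call an integer $u\geq1$ a \emph{gap} for $q\geq1$ if $H^q(K_{q-1-u})$ vanishes in degrees at most $T$. By Theorem~\ref{thm:towers}, a class of index $\nu$ in this group forces
\begin{equation}\label{eqn:gap}
2^{\nu+1}<(u\bmod2^{\nu+2})\qquad\text{and}\qquad(q-1)2^\nu\leq\kappa+u/2.
\end{equation}
In particular, every power of $2$ is a gap for every $q$ and $T$.

\begin{lem}\label{lem:gaps}
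If $u_1<\dots<u_Q$ and $u_q$ is a gap for $q$, then the map
\[
\tr_{\leq Q}K(c\leq-u_Q,\ \kappa\leq T)\to K_{-u_1}
\]
is null.
\end{lem}
\begin{proof}
Put $M_q=K(c\leq q-1-u_q,\ \kappa\leq T)$. Then $M_Q\subset\dots\subset M_1$ and $H^q(M_q)=0$. Hence $\tr_{\leq q}M_q\simeq\tr_{\leq q-1}M_q$, and this maps to $\tr_{\leq q-1}M_{q-1}$. Our map factors successively through these truncations. It ends in $\tr_{\leq0}M_1$, which is acyclic.
\end{proof}

Put $g=2^{51}$. Taking $u_q=2^{q-1}$ and $T=\infty$, we find that
\begin{equation}\label{eqn:51}
\pi\text{ is null on }\tr_{\leq51}K_{-g}.
\end{equation}
From now on $T$ is a large finite number, and
\[
L=\log_2T,\qquad r=\lceil L\rceil,\qquad Q=\lceil L^{3/2}\rceil.
\]
All implied constants are absolute.

\begin{prop}\label{prop:lowq}
There is an integer $u$ with $T/\sqrt L\leq u=O(T/\sqrt L)$ such that
\[
\tr_{\leq Q}K(c\leq-u,\ \kappa\leq T)\to K_{-g}
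\]
is null. Moreover, the region
\[
\Omega_T=\{c\leq-u\}\cup\{w\leq-2u\}
\]
satisfies $\tr_{\leq Q}K(\Omega_T)=\tr_{\leq Q}K_{-u}$.
\end{prop}
\begin{proof}
Let $q_0=\lfloor L-\log_2L\rfloor-50$. For $q\leq q_0$, take $u_q=2^{50+q}\leq T/L$.

Let $N$ be least with $2^N>2T/q_0$, so that $2^N=O(T/L)$ and $N\sim L$. For $q>q_0$, \eqref{eqn:gap} shows that a positive integer at most $2T$ is a gap whenever its residue modulo $2^{N+2}$ is a power of $2$. There are $N+2$ such residues. Taking these gaps in order, we reach
\[
u_Q\leq T/L+(Q/N+1)2^{N+2}=O(T/\sqrt L).
\]
Let $u$ be the larger of $u_Q$ and $\lceil T/\sqrt L\rceil$, and apply Lemma~\ref{lem:gaps}.

For the second claim, consider a monomial of $K$ with at most $Q$ slots and $w\leq-2u$. It has $j\leq-u$ and $\kappa\leq3|j|$. Each of its factors $\tau_k$ therefore has $2^k\leq4|j|$, and
\[
c\leq-2|j|+Q(3+\log_2|j|)\leq-|j|\leq-u.\qedhere
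\]
\end{proof}

\section{Coefficients Free over $\A(0)$}
Proposition~\ref{prop:lowq} handles cohomological degrees up to $Q$. Above $Q$ the relevant towers are short, and we bound the hidden extensions between them by descent to a subalgebra over which the complex splits. The use of cones on nilpotent classes follows Hopkins and Smith \cite{HS}. For a region $\Omega$, put
\[
Z(\Omega)=\tr_{>Q}\Phi K(\Omega).
\]

\begin{prop}\label{prop:highq}
There is a function $\epsilon(T)=O(T/\sqrt L)$ with the following property. Let $F$ have depth $b$, and suppose that $a=D+b+2$ lies in $[0,T]$. If $\ell\leq-a/3-\epsilon(T)$, then the map
\[
H^{s,t}\big(\A(r);Z(c\leq\ell)\otimes F\big)\to H^{s,t}\big(\A(r);Z(\Omega_T)\otimes F\big)
\]
is zero.
\end{prop}

We begin with a single step of the descent. Let $B\subset\A(r)$ be dual to the quotient of $\A(r)_\ast$ by $\xi_1^2$, and put $\lambda=4T/Q+7$.

\begin{lem}\label{lem:step}
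Let $F$ have depth $b$. If $t'-3s'+b+2\leq2T$ and $-T\leq\ell\leq0$, then the map
\[
H^{s',t'}\big(B;Z(w\leq\ell)\otimes F\big)\to H^{s',t'}\big(B;Z(w\leq\ell+\lambda)\otimes F\big)
\]
is zero.
\end{lem}
\begin{proof}
The algebra $B$ acts on a doubled module through $B_1$. By Lemma~\ref{lem:comparison}, we may therefore replace $K$ by $E$ with trivial action. Our map is then a sum of maps on
\[
H^q\big(E(w\leq\ell)\big)_\kappa\otimes H^{s'-q,\,t'-2\kappa}(B;F),\qquad q>Q.
\]
By Lemma~\ref{lem:Adams}, we may assume $2\kappa\leq2T+3q$.

Consider a basis element of $H^q(V(w\leq\ell))$ in such a degree $\kappa$. Theorem~\ref{thm:towers} with $\omega=0$ gives $-j<T/2+\kappa/3+2^\nu$. Then \eqref{eqn:size} gives
\[
(q-1)2^\nu<\tfrac43\kappa+T/2<2T+2q.
\]
Hence $2^{\nu+1}<4T/Q+6$, and the element dies in $V(w\leq\ell+\lambda-1)$. Lemma~\ref{lem:Koszul} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:highq}]
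Put $\epsilon(T)=2u+(3r+1)\lambda$ and $\ell_0=-\epsilon(T)$. This has the stated size.

We first move the class into $Z(w\leq\ell_0)\otimes F$. A normalized monomial of $E$ has $\#\geq q+J$, so
\[
w\leq c+(2\kappa-3q)/3.
\]
If $c\leq\ell$ and $w>\ell_0$, it follows that $2\kappa-3q>a$. By Lemma~\ref{lem:comparison}, the cohomology of
\[
K_\ell/K(c\leq\ell,\ w\leq\ell_0)
\]
is confined to these bidegrees. The cone of $Z(c\leq\ell,\ w\leq\ell_0)\to Z(c\leq\ell)$ has cohomology a subquotient of the double of this one. By Lemma~\ref{lem:Adams}, our class lifts to $Z(c\leq\ell,\ w\leq\ell_0)\otimes F$.

It now suffices to show that
\[
Z(w\leq\ell_0)\otimes F\to Z(w\leq-2u)\otimes F
\]
is zero on $H^{s,t}(\A(r);-)$. We may check this after tensoring with
\[
G=C_4(\xi_1^2)\otimes C_4(\xi_1^4)\otimes\dots\otimes C_4(\xi_1^{2^r}),
\]
since $\F_2$ is a retract of $G$. The terms $G^k$ lie in degrees $0\leq k\leq3r$. Each is a finite sum of non-negative suspensions of $\F_2[\xi_1^2]/(\xi_1^{2^{r+1}})$, which is the module coinduced from $B$ to $\A(r)$.

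Filter $G$ by the subcomplexes $G^{\geq k}$. The $k$th layer contributes groups $H^{s-k,t'}(B;-)$ with $t'\leq t$. Since $a+9r\leq2T$, Lemma~\ref{lem:step} applies to all of them. Increasing the bound on $w$ by $\lambda$ thus moves a class from $G^{\geq k}$ to $G^{\geq k+1}$. After $3r+1$ steps the class is zero.
\end{proof}

\section{$h_0$-Towers near the Adams Edge}
To apply Proposition~\ref{prop:highq} with $F=C_N(\xi_1)$, we must control the classes divisible by $h_0^N$. The towers $h_0^ih_j$ show that no useful bound holds for all classes. We will find one for classes of high Cartan--Eilenberg filtration.

\subsection{The Cartan--Eilenberg Filtration}
Let $\Lambda\subset\A$ be the exterior algebra on the Milnor primitives. We now normalize $R$, and we put $I_p=\Phi R^{\geq p}$. Then
\[
I_p\simeq I_1^{\otimes p},\qquad I_1\simeq\Phi(P/\F_2)[-1].
\]
Let $\mathcal F^p$ be the image of $H^{\ast,\ast}(I_p\otimes M)$ in $H^{\ast,\ast}(M)$. This is the filtration of the Cartan--Eilenberg spectral sequence. For $M=\F_2$, that spectral sequence has
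\[
E_2=H^{p,t'}(X_\sigma),\qquad s=p+\sigma,\quad t=2t'+\sigma.
\]
Here $X=H^\ast(\Lambda)=\F_2[x_0,x_1,\dots]$, and $X_\sigma$ is the part of polynomial degree $\sigma$. We have $|x_k|=2^k-1$, and the coaction is $x_k\mapsto\sum x_e\otimes\xi_{k-e}^{2^e}$.

\begin{lem}\label{lem:pbound}
If $0\neq\alpha\in\mathcal F^pH^{s,t}(\F_2)$ with $p\geq1$, then $3p\leq D+22$.
\end{lem}
\begin{proof}
The map $I_1\to\F_2$ is null over $\A(0)$, so it factors through $Y$. Hence $\alpha$ lifts to a non-zero class in $\mathcal F^{p-1}H^{s,t}(Y)$.

Let $G=C_4(\xi_1)$. Since $\Phi G=C_4(\xi_1^2)$, the lift remains non-zero in $H^{s,t}(\Phi G\otimes Y)$. Filter this group using the subcomplexes $\Phi(R\otimes G)^{\geq p'}$. Our class has filtration at least $p-1$, and the spectral sequence has
\[
E_2=H^{p'}\big(G\otimes H^\sigma(\Lambda;Y)\big),
\]
where internal degrees in $H^\sigma(\Lambda;Y)$ are halved. By Lemma~\ref{lem:Adams}, $H^\sigma(\Lambda;Y)$ vanishes below degree $3\sigma-3$. As $G$ has depth $6$, the same lemma shows that a non-zero $E_2$-term has
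\[
t\geq3\sigma-3+2(3p'-8).
\]
This says $D\geq3p'-19$, and we have $p'\geq p-1$.
\end{proof}

\subsection{A Second Appearance of $E(\infty)$}
\begin{prop}\label{prop:local}
If $p\geq2$ and $t'\leq3\sigma$, then $H^{p,t'}(X_\sigma)$ is isomorphic to the part of $H^p(E(c\leq t'+\sigma))$ in degree $\kappa=t'$.
\end{prop}
\begin{proof}
Restore $\rho$ in $E$, so that $\tau_k^2=\rho\tau_{k+1}$ and $\eta_R(\tau)=\tau+\rho\tau_0$. The assignments
\[
x_0\mapsto\rho,\qquad x_1\mapsto\tau,\qquad x_k\mapsto0\ \ (k\geq2),\qquad\xi_{k+1}\mapsto\tau^{2^k-1}\tau_k
\]
commute with the right units. They define a map of Hopf algebroids from $(X,X\otimes P)$ to $E(\infty)$ with $\tau$ inverted. Compatibility with the coproduct can be checked after inverting $\rho$, where the target is generated by its two units. The bidegree $(\sigma,t')$ corresponds to $c=t'+\sigma$ and $\kappa=t'$.

Modulo $x_0$, this map induces an isomorphism on cohomology after inverting $x_1$ \cite{Mi}. Indeed, the coaction followed by $x_k\mapsto0$ for $k\geq2$ identifies $x_1^{-1}X/x_0$ with $\F_2[x_1^{\pm1}]\otimes\F_2[\xi_1^2,\xi_2^2,\dots]$, and change of rings applies.

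In our range there is no need to invert $x_1$. The module $(X/(x_0,x_1))_{\sigma+1}$ vanishes below degree $3\sigma+3$. Multiplication by $x_1$ is therefore an isomorphism on $H^{\ast,t'}((X/x_0)_\sigma)$ when $t'\leq3\sigma$, and it preserves this inequality.

Filtering by powers of $x_0$, we conclude that the cohomology of $X/x_0^\infty$ in bidegree $(\sigma,t')$ agrees with that of $E/E(c\leq t'+\sigma)$. Finally, $x_0^{-1}X$ is cofree, and $E$ has cohomology only in degree zero by Theorem~\ref{thm:towers}. The connecting maps are thus isomorphisms onto $H^p$ for $p\geq2$.
\end{proof}

\begin{thm}\label{thm:h0}
Suppose $D\geq-3$ and $s\geq2D+40$, and put $N=\lceil D/5\rceil+10$. Then
\[
h_0^N\cdot\mathcal F^{51}H^{s-N,t-N}(\F_2)=0.
\]
\end{thm}
\begin{proof}
Suppose $\alpha_0\in\mathcal F^{51}$ and $h_0^N\alpha_0\neq0$. For $0\leq i\leq N$, let $p_i$ be the exact filtration of $h_0^i\alpha_0$, and let $(p_i,\sigma_i,t_i')$ be the tridegree that detects it. By Lemma~\ref{lem:pbound},
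\[
51\leq p_0\leq\dots\leq p_N\leq(D+22)/3.
\]
We have $\sigma_i\geq s-N-(D+22)/3$. With the hypothesis on $s$, this gives $t\leq7\sigma_i$, and so $t_i'\leq3\sigma_i$.

Proposition~\ref{prop:local} and Theorem~\ref{thm:towers} now provide, for each $i$, a monomial $\tau^jv_{k_1}\cdots v_{k_p}$ of index $\nu=\nu_i$. Dropping the subscript $i$, it satisfies
\[
2^{\nu+1}\mid j,\qquad t'=j+\sum_m2^{k_m},\qquad t'+\sigma-p=2j+e,\quad0\leq e\leq2^{\nu+1}-2.
\]
We draw two conclusions.

First, the index is small. We have
\[
D+2(N-i)=2(t'-\sigma)-3p=4\sum_m2^{k_m}-5p-2e\geq2^{\nu+2}(p-1)-5p.
\]
Since $p\geq51$, the largest of the numbers $2^{\nu_i+1}$, which we call $\delta$, satisfies
\[
\delta\leq(D+2N)/100+3.
\]

Second, $2^\nu$ divides $t'$. The integer $\phi_i=3t_i'+\sigma_i-p_i$ is therefore congruent to $e$ modulo $2^{\nu+1}$. Hence no $\phi_i$ is congruent to $-1$ modulo $\delta$.

On the other hand, $t_i'=(n+p_i)/2$ and $\sigma_i=s-N+i-p_i$. It follows that
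\[
\phi_{i+1}-\phi_i=1-(p_{i+1}-p_i)/2\leq1.
\]
The sequence $\phi_i$ cannot increase past a forbidden value, so $\phi_N-\phi_0<\delta$. This gives
\[
N<\frac{p_N-p_0}2+\delta\leq\frac{D+22}6+\frac{D+2N}{100}+3.
\]
Thus $N<0.19D+8$, contrary to the choice of $N$.
\end{proof}

\section{Applications}
\subsection{Root Invariants}
\begin{prop}\label{prop:final}
There is a constant $C_1$ such that $\Phi\pi$ vanishes on $H^{s,t}(\Phi K_\ell)$ whenever $n>0$ and $\ell\leq-\frac{15}{32}D-C_1$.
\end{prop}
\begin{proof}
We may assume $D\geq-3$, since otherwise the target vanishes. Fix a constant $T_0$ such that the preceding results hold for $T\geq T_0$. Let $y\in H^{s,t}(\Phi K_\ell)$, and let $\alpha$ be its image.

\emph{Case 1: $s<2D+40$.} Here $t<7D+120$. Take $T=\max(t+3,T_0)$ and $\lambda_0=3T/Q+2$. We show that $\alpha=0$ when
\[
\ell=-(D+3)/3-\epsilon(T)-\lambda_0,
\]
and hence also for all smaller $\ell$. Enlarging $T_0$ if necessary, we have $\ell\geq-T$.

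A basis element of $H^q(K_\ell)$ with $q>Q$ and $\kappa\leq T$ satisfies
\[
(q-1)2^\nu<3T/2+q/2,
\]
by Theorem~\ref{thm:towers} and \eqref{eqn:size}. It therefore dies in $K_{\ell+\lambda_0}$. Since $\A(0)$ acts trivially on doubled modules, the image of $y$ in $H^{s,t}(\A(0);Z(c\leq\ell+\lambda_0))$ is zero. Thus the image of $y$ in $Z(c\leq\ell+\lambda_0)$ lifts to $Z(c\leq\ell+\lambda_0)\otimes Y$.

Apply Proposition~\ref{prop:highq} with $F=Y$ and $a=D+3$. It shows that, over $\A(r)$, the image of $y$ in $\Phi K(\Omega_T)$ comes from $\tr_{\leq Q}\Phi K(\Omega_T)$. Since $t\leq T$, it comes from the part with $\kappa\leq T$. By Proposition~\ref{prop:lowq}, $\alpha$ restricts to zero over $\A(r)$. This restriction is injective in degrees $t<2^{r+1}$, so $\alpha=0$.

\emph{Case 2: $s\geq2D+40$.} Let $N$ be as in Theorem~\ref{thm:h0}, and take
\[
F=C_N(\xi_1),\qquad a=D+2N\leq\tfrac75D+22,\qquad T=\max(a+54,T_0).
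\]
We show that $\alpha=0$ when $\ell\leq-a/3-\epsilon(T)$.

Let $\Omega=\Omega_T\cup\{c\leq-g\}$. In cohomological degrees at most $51$, the complexes $K(\Omega)$ and $K_{-g}$ agree. By \eqref{eqn:51}, the restriction of $\pi$ to $K(\Omega)$ factors through $\tr_{>51}K(\Omega)$. As $R$ is a complex of injectives, it then factors through $R^{\geq51}$. Doubling gives a lift $\Phi K(\Omega)\to I_{51}$ of $\Phi\pi$. Let $\beta\in H^{s,t}(I_{51})$ be the image of $y$.

By Proposition~\ref{prop:highq}, the image of $y$ in $H^{s,t}(\A(r);\Phi K(\Omega_T)\otimes F)$ comes from $\tr_{\leq Q}\Phi K(\Omega_T)\otimes F$. Since $2T-3Q\geq a$, Lemma~\ref{lem:Adams} shows that it comes from the part with $\kappa\leq T$. By Proposition~\ref{prop:lowq}, it vanishes in $\Phi K(\Omega)\otimes F$. Hence $\beta$ maps to zero in $H^{s,t}(\A(r);I_{51}\otimes F)$.

The complex $I_{51}\otimes F$ is equivalent to one of depth $2N+49$. The module $(\A/\!/\A(r))_\ast/\F_2$ vanishes below degree $2^{r+1}$, which exceeds $a+54$. By Lemma~\ref{lem:Adams}, restriction to $\A(r)$ is injective on $H^{s,t}(I_{51}\otimes F)$. Thus $\beta$ is divisible by $h_0^N$. It follows that $\alpha\in h_0^N\cdot\mathcal F^{51}$, and Theorem~\ref{thm:h0} gives $\alpha=0$.

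In both cases $T=O(D+4)$, so $\epsilon(T)$ and $\lambda_0$ are $o(D)+O(1)$. The coefficients of $D$ in the two thresholds are $\frac13$ and $\frac7{15}$. Both are less than $\frac{15}{32}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:Frobenius} and~\ref{prop:final}, $\pi$ vanishes on $H^{s,t}(K_{-m})$ for some integer
\[
m\leq s+\tfrac{15}{16}D+2C_1+2.
\]
By Proposition~\ref{prop:reduction}, $\eta_{t+m}$ is injective in bidegree $(s,t)$. Since $n+t+s=3n-D$, we obtain
\[
|R(\alpha)|\leq n+t+m-1\leq3n-\frac D{16}+2C_1+1.\qedhere
\]
\end{proof}

\begin{cor}
There is a constant $C'$ such that $|R(\alpha)|\leq3n+C'$ for every non-zero class in a stem $n>0$. If the filtration of $\alpha$ is at most $n/2-C'$, then $|R(\alpha)|\leq3n$.
\end{cor}

\subsection{The Adams Edge}
The first bound of the corollary is optimal apart from the value of the constant. Let $i=2^{j-1}-1$ with $j\geq4$. The class $h_0^ih_j$ is the non-zero top of the $h_0$-tower on $h_j$, in the stem $n=2^j-1$.

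For odd $k$, the cohomology of $P_{-k}^\infty$ is $\A(0)$-free. The vanishing line then gives $\eta_{2i-3}(h_0^i)=0$. Since $R(h_j)$ contains $h_{j+1}$ \cite{MR}, we also have $\eta_{2^j}(h_j)=0$. Divisibility by $\rho$ is superadditive under products (compare \cite{Br1}), so $\eta_k(h_0^ih_j)=0$ for $k=2^{j+1}-5$. Therefore
\[
|R(h_0^ih_j)|\geq3n-3.
\]

What remains of Conjecture~\ref{conj} is to remove the constant in a strip of bounded width along the Adams edge. Our estimates lose a fixed amount at each cone on a nilpotent class, and they do not decide this.

\end{document}
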